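\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Lai's theorem]{A short proof of Lai's theorem on Fourier frames of absolutely continuous measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Absolute continuity, convolution, Fourier frames, self-similar measures.}
\subjclass[2020]{Primary 42C15; Secondary 28A80.}

\begin{abstract}
Lai proved that a compactly supported probability measure $d\mu=\varphi\,dx$ on $\mathbb R^n$ has a Fourier frame exactly when $\varphi$ lies between two positive constants $\mu$-almost everywhere. We show that the necessity of this condition follows in a few lines from the commutativity of convolution and Plancherel's theorem. No information about the distribution of the frequencies is needed. A single inequality gives both bounds on $\varphi$, together with the sharp estimate of Dutkay and Lai for the ratio of the frame bounds.
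\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure on $\mathbb R^n$, and write $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. For a countable set $\Lambda\subset\mathbb R^n$, the system $\{e_\lambda\}_{\lambda\in\Lambda}$ is a \textit{Fourier frame} of $L^2(\mu)$, with \textit{frame bounds} $0<A\le B<\infty$, if
\begin{equation}\label{frame}
A\int|f|^2\,d\mu\le\sum_{\lambda\in\Lambda}\Big|\int f\,\overline{e_\lambda}\,d\mu\Big|^2\le B\int|f|^2\,d\mu
\qquad\text{for all } f\in L^2(\mu).
\end{equation}
The notion goes back to Duffin and Schaeffer \cite{DS}. When $\mu$ is Lebesgue measure on a set, the classical problem is to describe the possible sets $\Lambda$, and Landau \cite{Lan} showed that their lower Beurling density is at least the measure of the set. Since Jorgensen and Pedersen \cite{JP} found Cantor measures with orthonormal bases of exponentials, much work has gone into deciding which measures have a Fourier frame at all.

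\medskip

Suppose that $d\mu=\varphi\,dx$ is supported in a cube $Q$ of side $L$, and that $0<m\le\varphi\le M<\infty$ holds $\mu$-almost everywhere. For $f\in L^2(\mu)$ we then have $f\varphi\in L^2(Q,dx)$, and Parseval's identity on $Q$ gives
\begin{equation}\label{suff}
\sum_{\lambda\in L^{-1}\mathbb Z^n}\Big|\int f\,\overline{e_\lambda}\,d\mu\Big|^2
=L^n\int_Q|f\varphi|^2\,dx=L^n\int|f|^2\varphi\,d\mu .
\end{equation}
So the lattice $L^{-1}\mathbb Z^n$ yields a Fourier frame with bounds $L^nm$ and $L^nM$. The main theorem of Lai \cite{Lai} says that there are no other compactly supported absolutely continuous examples. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
Let $d\mu=\varphi\,dx$ be a compactly supported probability measure on $\mathbb R^n$. Then $L^2(\mu)$ has a Fourier frame if and only if there are constants $0<m\le M<\infty$ such that $m\le\varphi\le M$ holds $\mu$-almost everywhere. If the frame has bounds $A,B$, one can take $M/m\le B/A$.
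\end{theorem}

Here ``$\mu$-almost everywhere'' is the same as ``Lebesgue almost everywhere on $\{\varphi>0\}$''. This is the sense in which \cite{Lai} proves the bounds almost everywhere on the support; see Example \ref{ex}. The last assertion of the theorem is due to Dutkay and Lai \cite{DL}, and \eqref{suff} shows that it is sharp.

\medskip

We know of three earlier proofs of the necessity. Lai \cite{Lai} treats the two bounds separately, using the Plancherel--P\'olya inequality, Landau's density theorem and a perturbation theorem of Duffin--Schaeffer type. The proof of Dutkay and Lai \cite[Section 2]{DL} is the most elementary of the three. It first bounds the Radon--Nikodym derivative of a translated piece of $\mu$ by an approximation argument. It then finds a translation that makes two level sets of $\varphi$ overlap, and finally excludes unbounded $\varphi$ or $1/\varphi$ by restricting the measure. Gabardo and Lai \cite{GL}, working with several windows, test the frame inequality on modulated functions. They pass from the resulting convolution inequalities to Beurling densities by a theorem of Gabardo \cite{Ga}, show that the upper density of $\Lambda$ is positive and finite, and compare $\varphi$ with it.

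\medskip

We start from the same test functions as \cite{GL}, but compare two pieces of $\mu$ directly with each other. We convolve the squared moduli of their Fourier transforms and sum the result over $\Lambda$. The sum is symmetric in the two pieces, so it can be estimated from below through one piece and from above through the other. For two level sets of $\varphi$, this comparison is the theorem. It involves no Beurling density, no choice of a translation and no approximation of test functions, and the only results it uses are the theorems of Tonelli and Plancherel. The device of exchanging two convolution factors comes from tiling theory: Kolountzakis \cite[Theorem 2]{K} used it to compare two functions that pack with the same set of translates.

\medskip

Section 2 contains the comparison, which holds for every measure, and Section 3 deduces Theorem \ref{main}. The proof is complete at that point. Section 4 recovers Lai's application to self-similar measures, and Section 5 contains some remarks and an open question.

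\section{A general inequality}

For a Borel set $E\subset\mathbb R^n$, define the non-negative continuous function
$$
P_E(\xi)=\Big|\int_E e^{-2\pi i\langle\xi,x\rangle}\,d\mu(x)\Big|^2,\qquad \xi\in\mathbb R^n .
$$

\begin{Prop}\label{key}
If \eqref{frame} holds, then any two Borel sets $E,F$ of positive $\mu$-measure satisfy
\begin{equation}\label{compare}
A\,\mu(E)\int_{\mathbb R^n}P_F(\xi)\,d\xi\ \le\ B\,\mu(F)\int_{\mathbb R^n}P_E(\xi)\,d\xi .
\end{equation}
\end{Prop}

\begin{proof}
Apply the lower bound in \eqref{frame} to $\chi_Ee_\xi$ and the upper bound to $\chi_Fe_\xi$. For every $\xi\in\mathbb R^n$, this gives
$$
A\,\mu(E)\le\sum_{\lambda\in\Lambda}P_E(\lambda-\xi),
\qquad
\sum_{\lambda\in\Lambda}P_F(\lambda-\xi)\le B\,\mu(F).
$$
Integrate the first inequality against $P_F(\xi)\,d\xi$ and the second against $P_E(\xi)\,d\xi$. All terms are non-negative, so we may integrate term by term, and
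$$
A\,\mu(E)\int P_F\le\sum_{\lambda\in\Lambda}(P_E*P_F)(\lambda)
=\sum_{\lambda\in\Lambda}(P_F*P_E)(\lambda)\le B\,\mu(F)\int P_E .
$$
This is \eqref{compare}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Sufficiency was proved in \eqref{suff}. Conversely, assume \eqref{frame}. Let $m$ and $M$ be the essential infimum and supremum of $\varphi$ with respect to $\mu$. Since $0<\varphi<\infty$ holds $\mu$-almost everywhere, we have $0\le m<\infty$ and $0<M\le\infty$.

Take real numbers $a>m$ and $0<b<M$. If $k$ is large enough, both sets
$$
E=\{\varphi\le a\},\qquad F=\{b\le\varphi\le k\}
$$
have positive $\mu$-measure. The functions $\chi_E\varphi$ and $\chi_F\varphi$ are bounded and integrable, so Plancherel's theorem gives
$$
\int P_E=\int_E\varphi^2\,dx\le a\,\mu(E),
\qquad
\int P_F=\int_F\varphi^2\,dx\ge b\,\mu(F).
$$
Substituting in \eqref{compare} and cancelling $\mu(E)\mu(F)$, we get $Ab\le Ba$. As $a$ and $b$ were arbitrary,
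$$
AM\le Bm .
$$
The right side is finite, so $M<\infty$. The left side is positive, so $m>0$. Hence $M/m\le B/A$, and the theorem is proved. \qed

\section{Self-similar measures}

We check that Theorem \ref{main}, as stated here, gives the application made in \cite{Lai}. Let $f_j(x)=\rho x+d_j$ on $\mathbb R$, where $0<\rho<1$, $\ell\ge2$ and $d_1<\dots<d_\ell$. By Hutchinson's theorem \cite{H}, exactly one compactly supported probability measure satisfies $\mu=\frac1\ell\sum_j\mu\circ f_j^{-1}$, and its closed support is the unique non-empty compact set $K$ with $K=\bigcup_jf_j(K)$. Write $\mathcal L$ for Lebesgue measure. One calls $K$ a \textit{self-similar tile} if $\rho=1/\ell$ and $\mathcal L(K)>0$.

\begin{theorem}[Lai]\label{ss}
If this measure $\mu$ has a density $\varphi$ and $L^2(\mu)$ has a Fourier frame, then $\rho=1/\ell$, the set $K$ is a self-similar tile, and $\varphi=\chi_K/\mathcal L(K)$ almost everywhere.
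\end{theorem}

\begin{proof}
We examine the left endpoint of $K$, as in \cite{Lai}, where the idea is credited to D.-J. Feng. By Theorem \ref{main}, we may change $\varphi$ on a null set so that all its values lie in $\{0\}\cup[m,M]$. After a translation we have $d_1=0$, so that $0\in K\subset[0,\infty)$. The equation for $\mu$ says that
\begin{equation}\label{refine}
\varphi=\frac1{\ell\rho}\sum_{j=1}^{\ell}\varphi\circ f_j^{-1}\quad\text{almost everywhere.}
\end{equation}
The terms with $j\ge2$ vanish almost everywhere on $[0,d_2)$. Hence almost every $x\in[0,d_2)$ satisfies $\varphi(\rho^kx)=(\ell\rho)^{-k}\varphi(x)$ for all $k\ge1$. Since $\mu([0,d_2))>0$, some such $x$ has $\varphi(x)>0$. For this $x$ the geometric sequence $(\ell\rho)^{-k}\varphi(x)$ stays in $[m,M]$, which forces $\ell\rho=1$.

Absolute continuity gives $\mathcal L(K)>0$. The sets $f_j(K)$ have union $K$ and their measures add up to $\mathcal L(K)$, so $\chi_K=\sum_j\chi_K\circ f_j^{-1}$ almost everywhere. Thus $\chi_K/\mathcal L(K)$ solves \eqref{refine}, and it equals $\varphi$ by the uniqueness of $\mu$.
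\end{proof}

For $\ell=2$ these measures are the Bernoulli convolutions, which are absolutely continuous for almost every $\rho\in(1/2,1)$ by Solomyak's theorem \cite{So}. Theorem \ref{ss} therefore gives Lai's corollary that, for almost every such $\rho$, they have no Fourier frame.

\section{Remarks and open questions}

The set $\{\varphi>0\}$ cannot be replaced by the closed support of $\mu$ if ``almost everywhere'' refers to Lebesgue measure.

\begin{Example}\label{ex}
Let $U$ be a dense open subset of $(0,1)$ with $\mathcal L(U)<1$, and let $\varphi=\chi_U/\mathcal L(U)$. By \eqref{suff}, the integers yield a Fourier frame of $L^2(\mu)$. The closed support of $\mu$ is $[0,1]$, and $\varphi$ vanishes on a subset of it of positive Lebesgue measure.
\end{Example}

\begin{Rem}
Even Plancherel's theorem can be removed from the proof of necessity. Let $E,F$ be as in Section 3, put $u=\chi_E\varphi$ and $v=\chi_F\varphi$, and for $t\in\mathbb R^n$ set
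$$
f(x)=\chi_E(x)\,v(x+t),\qquad g(x)=\chi_F(x)\,u(x-t).
$$
Then $g\varphi$ is a translate of $f\varphi$, so the middle term of \eqref{frame} is the same for $f$ and $g$. Therefore
$$
A\int u(x)\,v(x+t)^2\,dx\le B\int v(x)\,u(x-t)^2\,dx .
$$
Integration in $t$ gives $A\mu(E)\int_F\varphi^2\,dx\le B\mu(F)\int_E\varphi^2\,dx$, which is all that Section 3 needs. This variant uses the translation invariance on which \cite{DL} is based.
\end{Rem}

\begin{Rem}
The proof of necessity does not use compactness of the support. It also works unchanged when the sum over $\Lambda$ is replaced by an integral against a $\sigma$-finite measure, that is, for the frame measures considered in \cite{DL}. Sufficiency for unbounded supports is a much deeper result of Nitzan, Olevskii and Ulanovskii \cite{NOU}, and is not part of Theorem \ref{main}.
\end{Rem}

\begin{Rem}
Suppose that $\mu$ has a Fourier frame and a non-zero absolutely continuous part. Choose a set $E$ with $\mu(E)>0$ on which $\mu$ is absolutely continuous with bounded density, and take $F=\mathbb R^n$. Then \eqref{compare} gives $\widehat\mu\in L^2(\mathbb R^n)$, so $\mu$ is absolutely continuous. This recovers the absolutely continuous case of the law of pure type of He, Lai and Lau \cite{HLL}.
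\end{Rem}

For a singular measure both sides of \eqref{compare} are infinite, and the inequality gives no information. Other obstructions occur there: a recent preprint of de Dios Pont, Liehr and Taylor \cite{DLT} shows that the Cantor measures with odd base have no Fourier frame. As far as we know, the following question from \cite{Lai} remains open.

\medskip

\noindent\textbf{Question.} Which singular measures have a Fourier frame?

\end{document}
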